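# A shift functor for parabolic-equivariant modules over infinite polynomial rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Yu's structure theorems for modules over $\mathrm{Sym}(\mathbf C^\infty)$ that are equivariant for an infinite parabolic group. These theorems identify the generic categories with representations of stabilizers, and assert the finiteness of length, injective dimension and local cohomology. All of them follow from one construction: adjoin a variable and set it equal to $1$. The construction also gives a formula for local cohomology and explicit vanishing bounds.

## 1. Introduction

Modules over a polynomial ring in infinitely many variables can have strong finiteness properties when they are equivariant for a large group. Sam and Snowden [SS1] established this for $\mathrm{Sym}(\mathbf C^\infty)$ with the action of the infinite general linear group. Yu [Yu2] extended the theory to parabolic subgroups, whose polynomial representations are no longer semisimple. The purpose of this paper is to derive Yu's theorems from a single exact sequence.

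### 1.1. Main results

Let $\mathbf V$ have basis $\{e_{ij}: i\in[n],\ j\ge1\}$, and let $\mathbf V_i$ be spanned by the $e_{kj}$ with $k\le i$. Let $\mathbf P$ be the group of automorphisms that preserve this flag and fix all but finitely many basis vectors. A representation of $\mathbf P$, or of a subgroup, is *polynomial* if it is a subquotient of a direct sum of tensor powers of $\mathbf V$. We write $\mathrm{Rep}(-)$ for the category of polynomial representations.

Put $\mathbf A=\mathrm{Sym}(\mathbf V)$. All $\mathbf A$-modules are module objects in $\mathrm{Rep}(\mathbf P)$. A module is *finitely generated in degrees $\le r$* if it is a quotient of $\mathbf A\otimes W$, where $W$ has finite length and degree $\le r$. Every finitely generated module has this form for some $r$.

For $0\le d\le n$, let $\mathfrak p_d$ be the ideal generated by $\mathbf V_{n-d}$, and put $A_d=\mathbf A/\mathfrak p_d$. A proper $\mathbf P$-stable ideal is *$\mathbf P$-prime* if, whenever it contains a product of two stable ideals, it contains one of them.

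**Theorem 1.1** ([Yu2, Theorem 1.1]). *The $\mathbf P$-prime ideals of $\mathbf A$ are $\mathfrak p_0,\dots,\mathfrak p_n$.*

Let $d\in[n]$. An $A_d$-module is *torsion* if each of its elements is killed by a nonzero element of $A_d$. The *generic category* $\mathrm{Mod}_d^{\rm gen}$ is the Serre quotient of $\mathrm{Mod}_{A_d}$ by the torsion modules. Let $\xi_d$ be the coordinate form dual to $e_{n-d+1,1}$. Let $H_d\subset\mathbf P$ be its stabilizer, and let $\mathfrak m_d\subset A_d$ be the maximal ideal it defines.

**Theorem 1.2** ([Yu2, Theorems 4.1 and 1.2]). *Let $d\in[n]$.*

1. *The functor $\Phi_d(M)=M/\mathfrak m_dM$ induces an equivalence of tensor categories $\mathrm{Mod}_d^{\rm gen}\cong\mathrm{Rep}(H_d)$.*
2. *The category $\mathrm{Mod}_d^{\rm gen}$ is locally of finite length, and its finite length objects have finite injective dimension. More precisely, an $A_d$-module that is finitely generated in degrees $\le r$ has finite length and injective dimension $\le r$ in this category.*

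Let $\mathrm{Mod}_{\mathbf A,\le d}$ consist of the modules in which every element is killed by a power of $\mathfrak p_d$. Let $\Gamma_{\le d}(M)$ be the largest submodule of $M$ in this subcategory. The *saturation* $\Sigma_{>d}$ is the quotient functor to $\mathrm{Mod}_{\mathbf A}/\mathrm{Mod}_{\mathbf A,\le d}$ followed by its right adjoint.

**Theorem 1.3** ([Yu2, Theorem 1.3]). *Let $0\le d\le n$, and let $M$ be an $\mathbf A$-module that is finitely generated in degrees $\le r$. Then $\mathrm R^i\Gamma_{\le d}(M)$ and $\mathrm R^i\Sigma_{>d}(M)$ are finitely generated for all $i$, and vanish for $i>r$.*

The bounds by $r$ are not stated in [Yu2].

For each $d\in[n]$ we define an exact functor $\mathrm{Sh}$ and a natural exact sequence
$$0\to\Gamma_{\le d-1}(M)\to M\to\mathrm{Sh}(M)\to\Delta(M)\to0 .$$
The proofs rest on three facts:

- $\Delta$ lowers the degree of generation (Lemma 3.1).
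- $\mathrm{Sh}(M)$ has no local cohomology (Proposition 3.2).
- If $M$ is an $A_d$-module, then $\mathrm{Sh}(M)$ is free on the fiber of $M$ at $\xi_d$ (Proposition 4.1).

### 1.2. Relation to other work

**1.2.1. The original proofs.** In [Yu2], the simple and injective objects of $\mathrm{Rep}(H_d)$ are first classified by means of a diagram category. Theorem 1.2 is then obtained using generic flatness and pushforward from open orbits. Theorem 1.3 requires, in addition, semilinear representations over $\mathrm{Frac}(A_d)$, a comparison of two derived section functors, and the formalism of [SS2].

None of these steps is needed here, and our proof of Theorem 1.3 is independent of Theorem 1.2. We do keep the preliminary noetherianity and Artin–Rees argument of [Yu2], and the functorial description of $\mathrm{Rep}(\mathbf P)$ from [Yu1]. Both are reproved in §2.

**1.2.2. Shift functors.** Induction on the cokernel of the map to a shift is a familiar method for $\mathbf{FI}$-modules [CEFN, Nag]. It is applied to local cohomology in [LR], and with an infinite shift in [Ram]. Shift theorems for $\mathbf{GL}$-algebras appear in [Sno, Gan].

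The closest precedent is the case $n=1$. There, $\mathrm{Sh}$ corresponds to the stabilization functor of Djament and Vespa [DV], for which the analogue of Proposition 3.2 is known (see [Dja, §1]). Our proof of that proposition adapts the naturality argument in [Dja, Proposition 1.1].

**1.2.3. Generic categories.** Maps from a module to a free module on one of its fibers are used in [NSS]. Proposition 4.1 is an instance of the fundamental theorem of Hopf modules [Swe, Theorem 4.1.1], and we prove it directly. What we add is the choice of one shift for each step of the flag, and the resulting deduction of the theorems above.

### 1.3. Outline

Section 2 contains preliminaries. In §3 we define the shift and prove Theorem 1.3. In §4 we prove Theorems 1.1 and 1.2. For completeness, §5 recovers the comparison with $\mathbf{FI}(n)$-modules.

### 1.4. Notation and conventions

We work over $\mathbf C$. We use Schur–Weyl duality, Pieri's rule, the classical Artin–Rees lemma, and the following facts from [Gab] about a localizing subcategory $\mathcal T$ of a Grothendieck category.

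- Morphisms $M\to N$ in the quotient form the space $\varinjlim\mathrm{Hom}(M',N/N')$, where $M/M'$ and $N'$ lie in $\mathcal T$.
- If $\mathrm{Hom}(T,N)=\mathrm{Ext}^1(T,N)=0$ for all $T\in\mathcal T$, then $N$ equals its saturation.

## 2. Preliminaries

In this section, we interpret representations as functors and record the finiteness properties that we need.

### 2.1. Representations of $\mathbf P$ as functors

A *flagged space* is a vector space $U$ of at most countable dimension with subspaces $0=U_0\subset\dots\subset U_n=U$. Morphisms are linear maps that respect the flags. A vector has *level* $i$ if it lies in $U_i\setminus U_{i-1}$. Every flagged space is a direct summand of $\mathbf V$. A *polynomial functor* on flagged spaces is a subquotient of a direct sum of the functors $U\mapsto U^{\otimes r}$.

**Lemma 2.1.** *Evaluation at $\mathbf V$ is a tensor equivalence from polynomial functors to $\mathrm{Rep}(\mathbf P)$.*

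*Proof.* Let $F$ be a direct sum of tensor power functors, let $v\in F(\mathbf V)$, and let $f$ be an endomorphism of the flagged space $\mathbf V$. Let $U$ be spanned by the $e_{ij}$ with $j\le N$. For $N$ large, $v\in F(U)$ and $fv=f'v$ for some $f'\in\mathrm{End}(U)$. Since $\mathrm{Aut}(U)\subset\mathbf P$ is Zariski dense in $\mathrm{End}(U)$, the vector $fv$ lies in the span of $\mathbf Pv$.

Hence the monoid $\mathrm{End}(\mathbf V)$ acts on every subquotient $X$ of $F(\mathbf V)$ and preserves its subrepresentations. Applying this to graphs shows that equivariant maps commute with $\mathrm{End}(\mathbf V)$.

For each flagged space $U$, choose $i:U\to\mathbf V$ and $p:\mathbf V\to U$ with $pi=\mathrm{id}$. Put $X(U)=ipX$, and let $f:U\to U'$ act by $i'fp$. This construction is exact in $X$ and takes $F(\mathbf V)$ to $F$. It is a quasi-inverse to evaluation. ∎

We identify the two categories. An $\mathbf A$-module $M$ thus gives a $\mathrm{Sym}(U)$-module $M(U)$, naturally in $U$. Polynomial functors commute with directed unions, so natural maps may be constructed and checked on finite-dimensional $U$. The action of scalars defines the degree, and $\mathrm{Rep}(\mathbf P)$ is the product of its homogeneous parts.

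Let $\mathbf L\subset\mathbf P$ be the block diagonal subgroup. By Schur–Weyl duality, each $\mathbf V^{\otimes r}$ is a finite direct sum of simple $\mathbf L$-representations of the form $\bigotimes_i\mathbf S_{\lambda^i}(\mathbf V_i/\mathbf V_{i-1})$. In particular, the finite length objects of $\mathrm{Rep}(\mathbf P)$ are the subquotients of finite sums of tensor powers.

**Lemma 2.2.**

1. *Let $E$ be the direct sum of lines of levels $i_1,\dots,i_r$. Then $\mathrm{Hom}_{\mathbf P}(\mathbf V_{i_1}\otimes\dots\otimes\mathbf V_{i_r},X)$ is the $(1,\dots,1)$-weight space of $X(E)$. These tensor products form a family of projective generators of $\mathrm{Rep}(\mathbf P)$.*
2. *A polynomial representation of degree $\le r$ has injective dimension $\le r$.*

*Proof.* We have $\mathrm{Hom}(E,U)=\prod_sU_{i_s}$. By Yoneda's lemma, natural maps of sets $\prod_sU_{i_s}\to X(U)$ correspond to vectors in $X(E)$. These maps are polynomial, and the multilinear ones correspond to the vectors of weight $(1,\dots,1)$. This gives the formula for $\mathrm{Hom}$, and hence projectivity.

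The representation $\bigotimes_{s=1}^r\mathbf V_{i_s}/\mathbf V_{i_s-1}$ is semisimple, because $\mathbf P$ acts on it through $\mathbf L$. The tensor product of the $r$ complexes $\mathbf V_{i_s-1}\to\mathbf V_{i_s}$ is a projective resolution of it, of length $\le r$.

The flag gives any homogeneous $X$ of degree $r$ a finite filtration whose quotients are subquotients, hence summands, of direct sums of these semisimple representations. So $X$ has a resolution of length $\le r$ by projectives, the first of which can be taken to be a sum of the stated tensor products. These therefore generate, and the degree $r$ part of $\mathrm{Rep}(\mathbf P)$ has global dimension $\le r$. ∎

### 2.2. Noetherianity and torsion

**Lemma 2.3.** *A finitely generated $\mathbf A$-module $M$ is noetherian. If a submodule $N$ lies in $\mathrm{Mod}_{\mathbf A,\le d}$, then $\mathfrak p_d^kM\cap N=0$ for $k\gg0$.*

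*Proof.* Suppose $M$ is generated in degrees $\le r$. By Pieri's rule, every partition $\lambda^i$ in an $\mathbf L$-constituent of $M$ has at most $r+1$ rows. Let $U$ be spanned by the $e_{ij}$ with $j\le r+1$. Then no nonzero subquotient of $M$ vanishes on $U$, so submodules of $M$ are determined by their values on $U$. Since $M(U)$ is a finitely generated $\mathrm{Sym}(U)$-module, the two claims follow from Hilbert's basis theorem and the Artin–Rees lemma. ∎

It follows that $\mathrm{Mod}_{\mathbf A,\le d}$ is closed under extensions, and so is localizing.

**Lemma 2.4.** *Write $\Gamma=\Gamma_{\le d}$ and $\Sigma=\Sigma_{>d}$.*

1. *If $T\in\mathrm{Mod}_{\mathbf A,\le d}$, then $\mathrm R^i\Gamma(T)=0$ for $i>0$.*
2. *For every $M$ there is an exact sequence $0\to\Gamma M\to M\to\Sigma M\to\mathrm R^1\Gamma(M)\to0$, and $\mathrm R^i\Sigma(M)\cong\mathrm R^{i+1}\Gamma(M)$ for $i>0$.*

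*Proof.* Let $M$ be a finitely generated submodule of the injective hull of $T$. By Lemma 2.3, some $\mathfrak p_d^kM$ meets $T$ trivially, and is therefore zero. So the hull lies in $\mathrm{Mod}_{\mathbf A,\le d}$. Thus $T$ has an injective resolution with terms in this subcategory, which proves (1).

It also follows that $\Gamma I$ is injective whenever $I$ is. Then $I=\Gamma I\oplus I'$, where $I'$ is injective and $\Gamma I'=0$. Such an $I'$ is saturated, so $0\to\Gamma I\to I\to\Sigma I\to0$ is exact. Applying this to an injective resolution of $M$ gives (2). ∎

## 3. The shift functor and local cohomology

In this section, we construct the shift and prove Theorem 1.3.

### 3.1. Set-up and notation

Throughout §§3–4, fix $d\in[n]$ and put
$$\ell=n-d+1,\qquad \mathfrak p=\mathfrak p_{d-1}=(\mathbf V_\ell),\qquad \Gamma=\Gamma_{\le d-1}.$$

For a flagged space $U$, let $U^+=U\oplus\mathbf Ce$, where $e$ has level $\ell$. A morphism $U^+\to U'$ consists of a morphism $U\to U'$ and a vector of $U'_\ell$. For a morphism $f$, put $f^+=f\oplus\mathrm{id}$.

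For a polynomial functor $W$, put $W^+(U)=W(U^+)$. Expanding $(U\oplus\mathbf Ce)^{\otimes r}$ shows that $W^+$ is polynomial and contains $W$ as a summand. It also shows that if $W$ has finite length and degree $\le r$, then so does $W^+$, and $W^+/W$ has degree $\le r-1$.

The *shift* of an $\mathbf A$-module $M$ is the $\mathbf A$-module
$$\mathrm{Sh}(M)(U)=M(U^+)/(e-1)M(U^+).$$
The inclusion $U\subset U^+$ induces a map $\eta_M:M\to\mathrm{Sh}(M)$. We denote its cokernel by $\Delta(M)$.

**Lemma 3.1.**

1. *The functor $\mathrm{Sh}$ is exact and kills $\mathrm{Mod}_{\mathbf A,\le d-1}$, and $\ker\eta_M=\Gamma M$.*
2. *The map $\eta_{\mathrm{Sh}(M)}$ is split injective.*
3. *If $M$ is finitely generated in degrees $\le r$, then $\Delta(M)$ is finitely generated in degrees $\le r-1$. It is zero if $r=0$.*

*Proof.* (1) Grade $M(U^+)$ by the action of scaling $e$. The degree zero part is $M(U)$, and multiplication by $e$ has degree one. Thus
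$$\mathrm{Sh}(M)(U)=\varinjlim\big(M(U)\xrightarrow{e}M(U^+)_1\xrightarrow{e}M(U^+)_2\xrightarrow{e}\cdots\big).$$
This is exact in $M$, and it vanishes when $e$ acts locally nilpotently.

Let $m\in M(U)$, where $U\subset\mathbf V$ is spanned by finitely many basis vectors. Then $\eta_M(m)=0$ if and only if $e^km=0$ for some $k$. If $e^km=0$, then sending $e$ to any $v\in\mathbf V_\ell$ gives $v^km=0$. The powers $v^k$ span $\mathrm{Sym}^k(\mathbf V_\ell)$, so $\mathfrak p^km=0$. For the converse, identify $e$ with a basis vector of level $\ell$ outside $U$.

(2) We have $\mathrm{Sh}(\mathrm{Sh}(M))(U)=M(U\oplus\mathbf Ce\oplus\mathbf Ce')/(e-1,e'-1)$. Sending both $e$ and $e'$ to $e$ gives the required retraction.

(3) We have $\mathrm{Sh}(\mathbf A\otimes W)=\mathbf A\otimes W^+$, so $\Delta(\mathbf A\otimes W)=\mathbf A\otimes(W^+/W)$. The claim follows because $\Delta$ preserves surjections. ∎

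### 3.2. Finiteness of local cohomology

**Proposition 3.2.** *We have $\mathrm R^i\Gamma(\mathrm{Sh}(M))=0$ for all $M$ and all $i\ge0$.*

*Proof.* Let $N$ be any module, and take injective resolutions $N\to I^\bullet$ and $\mathrm{Sh}(N)\to J^\bullet$. By exactness, $\mathrm{Sh}(I^\bullet)$ is a resolution of $\mathrm{Sh}(N)$. It therefore admits a chain map to $J^\bullet$ extending the identity. The composite
$$I^\bullet\xrightarrow{\ \eta\ }\mathrm{Sh}(I^\bullet)\to J^\bullet$$
lifts $\eta_N$, and it vanishes on $\Gamma I^\bullet$ by Lemma 3.1(1). Hence $\mathrm R^i\Gamma(\eta_N)=0$.

For $N=\mathrm{Sh}(M)$, this zero map is also injective, by Lemma 3.1(2). ∎

**Corollary 3.3.** *We have $\mathrm R^i\Gamma(M)\cong\Gamma(\Delta^iM)$ for all $M$ and all $i\ge0$.*

*Proof.* There is an exact sequence $0\to M/\Gamma M\to\mathrm{Sh}(M)\to\Delta M\to0$. For $i\geq1$, Lemma 2.4(1) and Proposition 3.2 give
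$$\mathrm R^i\Gamma(M)\cong\mathrm R^i\Gamma(M/\Gamma M)\cong\mathrm R^{i-1}\Gamma(\Delta M).$$
Now induct on $i$. ∎

*Proof of Theorem 1.3.* Since $\Gamma_{\le n}=\mathrm{id}$ and $\Sigma_{>n}=0$, it suffices to treat the index $d-1$ for $d\in[n]$. By Lemma 3.1(3), the module $\Delta^iM$ is finitely generated, and is zero for $i>r$. By noetherianity, the same holds for its submodule $\Gamma(\Delta^iM)\cong\mathrm R^i\Gamma(M)$. Lemma 2.4(2) then gives the assertions about saturation. ∎

## 4. Generic categories

In this section, we show that the shift of an $A_d$-module is free, and deduce Theorems 1.1 and 1.2. The letters $M$ and $N$ now denote $A_d$-modules.

### 4.1. Freeness of the shift

Let $U$ be finite-dimensional, and put $G(U)=\mathrm{Hom}(U,\mathbf Ce)=(U/U_{\ell-1})^*$. Then $A_d(U)$ is the ring of polynomial functions on $G(U)$. More generally, $(A_d\otimes W)(U)$ is the space of polynomial maps $F:G(U)\to W(U)$. A morphism $f:U\to U'$ acts on these by
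$$(fF)(x)=f\big(F(x\circ f)\big).\tag{4.1}$$

Let $\pi:U^+\to U$ and $\xi:U^+\to\mathbf Ce$ be the projections. Define $\Psi(M)\in\mathrm{Rep}(\mathbf P)$ to be the fiber at $\xi$:
$$\Psi(M)(U)=M(U^+)/(U,e-1)M(U^+)=\mathrm{Sh}(M)(U)\big/\,U\cdot\mathrm{Sh}(M)(U).$$
A bar denotes the class of an element in this quotient. Evaluation at $\xi$ identifies $\Psi(A_d\otimes W)$ with $W^+$.

For $x\in G(U)$, let $t_x$ be the automorphism of $U^+$ that fixes $e$ and sends $u\in U$ to $u+x(u)e$. Since it fixes $e-1$, it acts on $\mathrm{Sh}(M)(U)$.

**Proposition 4.1.** *The formula $\theta(y)(x)=\overline{t_xy}$ defines a natural isomorphism of $A_d$-modules*
$$\theta:\mathrm{Sh}(M)\to A_d\otimes\Psi(M).$$

*Proof.* Put $R=A_d(U)$ and $Y=\mathrm{Sh}(M)(U)$, and regard $R\otimes Y$ as the space of polynomial maps $G(U)\to Y$. Define an operator $\tau$ on this space by $(\tau F)(x)=t_xF(x)$. It is linear over $R\otimes1$, and it is invertible because $t_x^{-1}=t_{-x}$.

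For $u\in U$ and $y\in Y$, we have $t_x\big((u-x(u))y\big)=u\,t_xy$. In other words,
$$\tau\circ(1\otimes u-u\otimes1)=(1\otimes u)\circ\tau .$$
Dividing by the images of these two families of operators, we find that $\tau$ induces an $R$-linear isomorphism
$$Y=R\otimes_RY\to R\otimes(Y/UY).$$
This isomorphism is $\theta$. It is natural in $U$ by (4.1) and the identity $t_xf^+=f^+t_{x\circ f}$. ∎

**Corollary 4.2.** *The functor $\Psi$ is exact, and there is an exact sequence*
$$0\to\Gamma M\to M\to A_d\otimes\Psi(M)\to\Delta M\to0.\tag{4.2}$$
*Moreover, $M$ is torsion if and only if $M=\Gamma M$, if and only if $\Psi(M)=0$.*

*Proof.* The first sentence follows from Lemma 3.1(1) and Proposition 4.1. If $M$ is torsion, then it maps to zero in any free module over the domain $A_d$, so $M=\Gamma M$. The converse holds because $\mathfrak p^kA_d\neq0$. Finally, $M=\Gamma M$ if and only if $\mathrm{Sh}(M)=0$, by Lemma 3.1(1). ∎

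*Proof of Theorem 1.1.* The ideals $\mathfrak p_0,\dots,\mathfrak p_n$ are stable and prime. Suppose that $\mathfrak q$ is another $\mathbf P$-prime, and take $d$ minimal with $\mathfrak p_d\subset\mathfrak q$. Then $d\ge1$, because $\mathfrak p_0$ is maximal, and $\mathbf A/\mathfrak q$ is a torsion $A_d$-module. By Corollary 4.2, $\mathfrak q$ contains a power of $\mathfrak p_{d-1}$. It therefore contains $\mathfrak p_{d-1}$, a contradiction. ∎

### 4.2. Length and injective dimension

By Corollary 4.2, $\Psi$ induces an exact functor on $\mathrm{Mod}_d^{\rm gen}$ that kills no nonzero object. We now find its right adjoint.

**Proposition 4.3.** *For $W\in\mathrm{Rep}(\mathbf P)$, the rule $\varphi\mapsto\pi\circ\Psi(\varphi)$ gives a bijection*
$$\mathrm{Hom}(M,A_d\otimes W)\to\mathrm{Hom}_{\mathbf P}(\Psi(M),W).$$
*This holds whether the left side is computed in $\mathrm{Mod}_{A_d}$ or in $\mathrm{Mod}_d^{\rm gen}$.*

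*Proof.* We first work in $\mathrm{Mod}_{A_d}$. For $\psi:\Psi(M)\to W$, put $\psi^\sharp=(1\otimes\psi)\circ\theta\circ\eta_M$. Explicitly,
$$\psi^\sharp(m)(x)=\psi(\overline{\iota_xm}),\qquad\text{where }\iota_x=(\mathrm{id},x):U\to U^+.$$
Suppose that $\psi=\pi\circ\Psi(\varphi)$. Since $\pi\iota_x=\mathrm{id}$ and $\xi\iota_x=x$, formula (4.1) gives
$$\psi^\sharp(m)(x)=\pi\big(\varphi(\iota_xm)(\xi)\big)=\pi\iota_x\big(\varphi(m)(\xi\iota_x)\big)=\varphi(m)(x).$$
Conversely, let $\psi$ be arbitrary and let $m\in M(U^+)$. The composite $\pi^+\iota_\xi:U^+\to(U^+)^+\to U^+$ is the identity, so
$$\pi\big(\psi^\sharp(m)(\xi)\big)=\pi\,\psi(\overline{\iota_\xi m})=\psi(\overline{\pi^+\iota_\xi m})=\psi(\overline m).$$
Thus the two rules are mutually inverse.

The module $A_d\otimes W$ has no nonzero torsion submodule, and $\Psi(M')=\Psi(M)$ whenever $M/M'$ is torsion. The direct system that computes morphisms in $\mathrm{Mod}_d^{\rm gen}$ is therefore constant. ∎

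*Proof of Theorem 1.2(2).* Let $M$ be a quotient of $A_d\otimes W$, where $W$ has finite length and degree $\le r$. Then $\Psi(M)$ is a quotient of $W^+$, so it has finite length and degree $\le r$. Hence $M$ has finite length in $\mathrm{Mod}_d^{\rm gen}$. Every object is a directed union of images of finitely generated modules. So the category is locally of finite length, and each finite length object is such an image.

The functor $A_d\otimes-$ from $\mathrm{Rep}(\mathbf P)$ to $\mathrm{Mod}_d^{\rm gen}$ is exact. It preserves injectives, because its left adjoint $\Psi$ is exact. By Lemma 2.2(2), $A_d\otimes\Psi(M)$ has injective dimension $\le r$. In $\mathrm{Mod}_d^{\rm gen}$, the sequence (4.2) becomes
$$0\to M\to A_d\otimes\Psi(M)\to\Delta M\to0.\tag{4.3}$$
If $r=0$, then $\Delta M=0$. Otherwise, $\Delta M$ has injective dimension $\le r-1$, by Lemma 3.1(3) and induction on $r$. In both cases $M$ has injective dimension $\le r$. ∎

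### 4.3. Proof of the equivalence

Put $e=e_{\ell1}$ and $\mathbf V'=\ker\xi_d$. Then $\mathbf V=(\mathbf V')^+$ and $\xi=\xi_d$, so
$$\Phi_d(M)=\Psi(M)(\mathbf V').$$
In particular, $\Phi_d$ is exact and descends to $\mathrm{Mod}_d^{\rm gen}$. It sends $A_d\otimes W$ to the restriction of $W$ to $H_d$.

Let $\mathbf P'\subset H_d$ be the subgroup that fixes $e$ and preserves $\mathbf V'$. Since $\mathbf V'\cong\mathbf V$, Lemma 2.1 applies equally to $\mathbf V'$ and $\mathbf P'$. We need only one fact about the rest of $H_d$.

**Lemma 4.4.** *For any polynomial functor $W$, the kernel of $\pi:W(\mathbf V)\to W(\mathbf V')$ contains no nonzero $H_d$-subrepresentation.*

*Proof.* Let $w\ne0$. Choose $U\subset\mathbf V'$, spanned by finitely many basis vectors, such that $w\in W(U^+)$. Choose a basis vector $e'\in\mathbf V'$ of level $\ell$ outside $U$. Let $h\in H_d$ send $e$ to $e+e'$ and fix the other basis vectors. On $U^+$, the map $\pi h$ merely renames $e$ as $e'$, so it is a split injection of flagged spaces. Hence $\pi hw\neq0$. ∎

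*Proof of Theorem 1.2(1).* We first show that $\Phi_d$ is fully faithful. Consider the maps
$$\mathrm{Hom}_{\mathrm{Mod}_d^{\rm gen}}(M,A_d\otimes W)\xrightarrow{\ \Phi_d\ }\mathrm{Hom}_{H_d}(\Phi_dM,W(\mathbf V))\xrightarrow{\ \pi\ }\mathrm{Hom}_{\mathbf P'}(\Psi(M)(\mathbf V'),W(\mathbf V')).$$
The composite is bijective by Proposition 4.3, and the second map is injective by Lemma 4.4. So the first map is bijective. Applying (4.3) twice, any $N$ is the kernel in $\mathrm{Mod}_d^{\rm gen}$ of a map $A_d\otimes\Psi(N)\to A_d\otimes\Psi(\Delta N)$. Full faithfulness now follows from the left exactness of $\mathrm{Hom}$.

We next show that $\Phi_d$ is essentially surjective. As it is exact and full, its essential image is closed under cokernels. It thus suffices to realize every $H_d$-subrepresentation $Y$ of $W(\mathbf V)$, where $W$ is a polynomial functor.

The subspace $Y\subset W^+(\mathbf V')$ is stable under $\mathbf P'$. By Lemma 2.1, it is the kernel on $\mathbf V'$ of a map of polynomial functors $q:W^+\to Z$. Proposition 4.3 supplies a map $\varphi:A_d\otimes W\to A_d\otimes Z$ with $\pi\circ\Phi_d(\varphi)=q$. This equation gives $\ker\Phi_d(\varphi)\subset Y$. It also shows that $\pi$ kills the $H_d$-subrepresentation $\Phi_d(\varphi)(Y)$, which is therefore zero by Lemma 4.4. Hence $Y=\ker\Phi_d(\varphi)=\Phi_d(\ker\varphi)$.

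Finally, $\Phi_d$ is base change along $A_d\to\mathbf C$, so it is symmetric monoidal. A map of modules is invertible in $\mathrm{Mod}_d^{\rm gen}$ exactly when $\Phi_d$ inverts it. The tensor product therefore descends to $\mathrm{Mod}_d^{\rm gen}$, and the equivalence respects it. ∎

## 5. Equivalence with $\mathbf{FI}(n)$-modules

In this section, we recover [Yu2, Theorem 6.5], which is independent of §§3–4. We follow Yu's plan of matching projective generators, with Lemma 2.2(1) in place of a dimension count.

The objects of $\mathbf{FI}(n)$ are finite sets $S$ with a weight function $w:S\to[n]$. Its morphisms are the injections that do not decrease weights. An $\mathbf{FI}(n)$-module is a functor from $\mathbf{FI}(n)$ to vector spaces. The tensor product of such modules is Day convolution, the colimit-preserving extension of disjoint union from the representable functors.

**Theorem 5.1.** *The tensor categories $\mathrm{Mod}_{\mathbf A}$ and $\mathrm{Mod}_{\mathbf{FI}(n)}$ are equivalent.*

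*Proof.* Let $E_S$ have basis $\{e_s\}_{s\in S}$, where $e_s$ has level $n+1-w(s)$. For an $\mathbf A$-module $M$, let $F(M)(S)$ be the $(1,\dots,1)$-weight space of $M(E_S)$. A morphism $\sigma:S\to T$ induces a map $E_S\to E_T$, and we let it act by
$$m\mapsto\Big(\prod_{t\notin\sigma(S)}e_t\Big)\,\sigma m .$$
This defines a functor $F:\mathrm{Mod}_{\mathbf A}\to\mathrm{Mod}_{\mathbf{FI}(n)}$ that is exact and preserves direct sums.

Put $Q_S=\mathbf A\otimes\bigotimes_{s\in S}\mathbf V_{n+1-w(s)}$. The monomial basis of $F(Q_S)(T)$ is indexed by the morphisms $S\to T$, so $F(Q_S)$ is the functor represented by $S$. By Lemma 2.2(1), the $Q_S$ are projective generators, and
$$\mathrm{Hom}_{\mathbf A}(Q_S,M)=F(M)(S)=\mathrm{Hom}(F(Q_S),F(M)).$$
Taking presentations by direct sums of the $Q_S$, and of representable functors, shows that $F$ is an equivalence.

The isomorphisms $Q_S\otimes_{\mathbf A}Q_T\cong Q_{S\sqcup T}$ that concatenate tensor factors are natural, associative and symmetric. Both tensor products preserve colimits in each variable, so $F$ is a tensor equivalence. ∎
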